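\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def \R {\mathbb{R}}
\def \e {\varepsilon}
\def \B {\mathcal{B}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of multiplicity]
{A short proof of multiplicity for mixed local-nonlocal singular critical problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J75, 35M12, 35B33}
\keywords{Minimal solution, stability, singular nonlinearity, critical exponent}

\begin{abstract}
We give a short proof of the existence and multiplicity theorems of Biagi and Vecchi for
$-\Delta u+\e(-\Delta)^su=\lambda u^{-\gamma}+u^{2^*-1}$. It rests on the convexity of the right-hand side and needs no Harnack inequality, strong maximum principle, regularity theory or nonsmooth variational argument. We also show that no smallness of $\e$ is needed if $n<6-4s$, whereas in a ball with $n\ge 6-4s$ the smallness of $\e$ must depend on $\lambda$.
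\end{abstract}
\maketitle

\section{Introduction}
Throughout, $\Omega\subset\R^n$ is a nonempty bounded open set, $n\ge3$, $s,\gamma\in(0,1)$ and $2^*=\frac{2n}{n-2}$. For $\lambda>0$ and $\e\in(0,1]$ we study
\begin{equation}\tag{$\mathrm{P}_\e$}\label{P}
\begin{cases}
-\Delta u+\e(-\Delta)^su=\lambda u^{-\gamma}+u^{2^*-1} & \text{in }\Omega,\\
u>0 & \text{in }\Omega,\\
u=0 & \text{in }\R^n\setminus\Omega.
\end{cases}
\end{equation}
We write \eqref{P}$_\lambda$ when the value of $\lambda$ matters.

For $\e=0$, Haitao \cite{Haitao} found a threshold for $\lambda$ below which there are two solutions and above which there are none; see also Hirano, Saccon and Shioji \cite{HSS}. For the mixed operator, the closest works are the following.
\begin{itemize}
\item Garain \cite{Garain} obtained two solutions for small $\lambda$ when the power is subcritical.
\item Biagi and Vecchi \cite{BV} proved the two theorems with which this paper is concerned: a threshold theorem for \eqref{P}, and the existence of a second solution for small $\lambda$ and $\e$. They use a weak Harnack inequality, Moser iteration, Perron's method and two applications of Ekeland's principle in a cone.
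\item Dhanya and Pramanik \cite{DP} treated quasilinear versions with $\e=1$. They obtain minimal solutions, and a second solution up to the threshold, through a Hopf-type comparison principle, $C^{1,\alpha}$ estimates and a theorem on H\"older versus Sobolev minimizers. For \eqref{P} their multiplicity result covers $n=3$, $s<1/2$, as does \cite[Corollary 1.3]{BV}.
\item Problems with a concave term in place of the singular one are studied in \cite{BBD,Tripathi}, where the condition $n<6-4s$ already appears.
\end{itemize}

Our first statement contains \cite[Theorem 1.1]{BV}, and makes no assumption on $\partial\Omega$. The space $X$, its norm and the notion of weak solution are those of \cite{BV}; they are recalled in Section \ref{sec:prel}.

\begin{theorem}\label{thm:1}
There are $0<\lambda_\star\le\Lambda^\star<\infty$, independent of $\e$, and for each $\e\in(0,1]$ a number $\Lambda_\e\in[\lambda_\star,\Lambda^\star]$, such that
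\begin{itemize}
\item[a)] \eqref{P}$_\lambda$ has a minimal weak solution $u_\lambda$ if $0<\lambda\le\Lambda_\e$;
\item[b)] \eqref{P}$_\lambda$ has no weak solution if $\lambda>\Lambda_\e$.
\end{itemize}
If $0<\lambda<\Lambda_\e$, then $u_\lambda$ is a local minimizer in $X$ of
\[
I(w)=\frac12\|w\|^2-\frac{\lambda}{1-\gamma}\int_\Omega|w|^{1-\gamma}-\frac1{2^*}\int_\Omega|w|^{2^*}.
\]
\end{theorem}

\begin{theorem}\label{thm:2}
\textup{a)} For every $\lambda_0>0$ there is $\e_0\in(0,1]$ such that \eqref{P}$_\lambda$ has at least two weak solutions whenever $0<\e\le\e_0$ and $\lambda_0\le\lambda<\Lambda_\e$.

\textup{b)} If $n<6-4s$, then \eqref{P}$_\lambda$ has at least two weak solutions for all $\e\in(0,1]$ and all $\lambda\in(0,\Lambda_\e)$.
\end{theorem}

In particular, for each $\lambda\in(0,\lambda_\star)$ there are two solutions for all small $\e$. This is \cite[Theorem 1.2]{BV} with the order of quantifiers used in its proof, where $\lambda$ is fixed before $\e_0$ is chosen \cite[Lemma 5.1]{BV}. The wording of that theorem can also be read as asserting that a single $\e_0$ serves all $\lambda\in(0,\lambda_\star)$. Part b) proves this uniform version when $n<6-4s$. For every other pair $(n,s)$ the uniform version is false, by the next result.

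\begin{theorem}\label{thm:3}
Let $\Omega$ be a ball, $n\ge6-4s$ and $\e\in(0,1]$. Then \eqref{P}$_\lambda$ has exactly one weak solution for all sufficiently small $\lambda>0$.
\end{theorem}

The proof of Theorems \ref{thm:1} and \ref{thm:2} uses that $f(t)=\lambda t^{-\gamma}+t^{2^*-1}$ is \emph{convex}. One monotone iteration produces $u_\lambda$, and comparison with a multiple of a cut-off function bounds it from below, uniformly in $\e$. Picone's inequality gives a Hardy inequality with weight $u_\lambda^{-1-\gamma}$ and the strict stability of $u_\lambda$. Hence the energy centered at $u_\lambda$ is of class $C^1$ and has a strict local minimum at $0$, so the ordinary mountain pass theorem applies. To estimate the level, convexity lets us replace $u_\lambda$ by a constant $m$. We then dilate $(V-m)_+$, where $V$ is an Aubin--Talenti function, and scaling gives the energy along this path with no asymptotic expansion.

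The ingredients have classical sources. Passing from a stable minimal solution to a second one by translation and mountain pass is the method of Crandall and Rabinowitz \cite{CR} and Brezis and Nirenberg \cite{BN} for regular convex nonlinearities. Bounding the extremal solution through stability is also standard there. Monotone regularization of the singular term goes back to \cite{CRT,BO}, and for Picone's inequalities see \cite{AH,BF}. The function $(V-m)_+$ solves a problem of the type studied in \cite{JL}, and dilation paths are used in \cite{JT}. Theorem \ref{thm:3} combines the dilation form of Pohozaev's argument \cite{RS} with the idea, known for supercritical problems \cite{Schaaf}, of applying it to the difference of two solutions.

Section \ref{sec:prel} fixes the notation and Section \ref{sec:aux} contains the iteration and the stability inequality. Theorems \ref{thm:1} and \ref{thm:2} are proved in Sections \ref{sec:first} and \ref{sec:second}. Section \ref{sec:unique} proves Theorem \ref{thm:3} and is not used elsewhere.

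\section{Preliminaries}\label{sec:prel}

\noindent\textbf{i) The space $X$.} Let $X$ be $H^1_0(\Omega)$, with functions extended by zero to $\R^n$; this is the space $\mathcal X^{1,2}(\Omega)$ of \cite{BV}. Let $X_+$ be its cone of nonnegative functions. We normalize $(-\Delta)^s$ so that the operator in \eqref{P} corresponds to the form
\[
\B(u,v)=\int_\Omega\nabla u\cdot\nabla v+\e\iint_{\R^{2n}}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy,
\]
and write $\|u\|^2=\B(u,u)=\|\nabla u\|_2^2+\e[u]_s^2$. This norm is equivalent to $\|\nabla u\|_2$, uniformly in $\e$. If $S$ is the best Sobolev constant, then $S\|u\|_{2^*}^2\le\|u\|^2$. The map $u\mapsto|u|$ is continuous in $X$, and comparing integrands gives
\begin{equation}\label{eq:lattice}
\||u|\|\le\|u\|,\qquad \|u_+\|\le\|u\|,\qquad \|u_+\|^2\le\B(u,u_+).
\end{equation}

We use the mountain pass theorem in the following form \cite[Theorem 2.2]{BN}. Suppose that $J\in C^1(X)$, $J(0)=0$, and $J\ge a>0$ on the sphere $\|v\|=r$. Let $\eta$ be a continuous path from $0$ to a point outside that sphere at which $J<0$. Then there are $\mathbf c\in[a,\max J\circ\eta]$ and $v_k\in X$ with $J(v_k)\to\mathbf c$ and $J'(v_k)\to0$.

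\medskip
\noindent\textbf{ii) The nonlinearity.} Put $p=2^*-1$ and
\[
f(t)=f_\lambda(t)=\lambda t^{-\gamma}+t^p,\qquad F(t)=\int_0^tf .
\]
For $a>0$ define
\[
g(a,t)=f(a+t)-f(a)\quad(t>-a),\qquad G(a,t)=F(a+t)-F(a)-f(a)t\quad(t\ge-a),
\]
so that $\partial_tG=g$. Since $f'$ is increasing,
\begin{gather}
G(a,t)\le\tfrac12f'(a+|t|)\,t^2,\label{eq:taylor}\\
a\mapsto G(a,t)\ \text{ is nondecreasing for each } t\ge0.\label{eq:mono}
\end{gather}

\medskip
\noindent\textbf{iii) Weak solutions.}
\begin{definition}
A \emph{weak solution} of \eqref{P}$_\lambda$ (briefly, a solution) is a function $u\in X$ with $u>0$ a.e.\ in $\Omega$, $u^{-\gamma}\in L^1_{\rm loc}(\Omega)$ and
\begin{equation}\label{eq:weak}
\B(u,\varphi)=\int_\Omega f_\lambda(u)\varphi\qquad\text{for all }\varphi\in C_0^\infty(\Omega).
\end{equation}
\end{definition}
Nonnegative test functions are dense in $X_+$, so Fatou's lemma gives $\int_\Omega f(u)|\varphi|\le\|u\|\|\varphi\|$ for all $\varphi\in X$. Therefore \eqref{eq:weak} holds for all $\varphi\in X$.

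\section{Some auxiliary results}\label{sec:aux}

\noindent\textbf{i) The minimal solution.}

\begin{proposition}\label{prop:min}
There is $\lambda_\star>0$, independent of $\e$, with the following property. If $0<\lambda\le\lambda_\star$, or if \eqref{P}$_\mu$ has a solution for some $\mu\ge\lambda>0$, then \eqref{P}$_\lambda$ has a solution $u_\lambda$ such that
\begin{itemize}
\item[i)] $u_\lambda\le w$ for every solution $w$ of \eqref{P}$_\mu$ with $\mu\ge\lambda$;
\item[ii)] $u_\lambda\ge c_K\lambda^{1/(1+\gamma)}$ on each compact $K\subset\Omega$, where $c_K>0$ does not depend on $\e$ or $\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\theta_j(t)=\max\{t,1/j\}^{-\gamma}$ for $t\in\R$. This function is bounded, nonincreasing in $t$ and nondecreasing in $j$. Starting from $w_0=0$, let $w_j$ be the minimizer in $X$ of the strictly convex, coercive, $C^1$ functional
\begin{equation}\label{eq:Ej}
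w\mapsto\frac12\|w\|^2-\lambda\int_\Omega\int_0^{w(x)}\theta_j(t)\,dt\,dx-\int_\Omega w_{j-1}^p\,w .
\end{equation}
Thus
\begin{equation}\label{eq:iter}
\B(w_j,\varphi)=\int_\Omega\big(\lambda\theta_j(w_j)+w_{j-1}^p\big)\varphi\qquad(\varphi\in X).
\end{equation}
Call $w\in X$ a supersolution of \eqref{eq:iter} if $\B(w,\varphi)\ge\int_\Omega(\lambda\theta_j(w)+w_{j-1}^p)\varphi$ for all $\varphi\in X_+$, and a subsolution if the reverse inequality holds. Testing with $(w_j-w)_+$ and using \eqref{eq:lattice} shows that supersolutions lie above $w_j$. Likewise, subsolutions lie below $w_j$. We apply this three times.
\begin{itemize}
\item By induction $w_{j-1}$ is a subsolution, so $0\le w_{j-1}\le w_j$.
\item By induction any solution $w$ of \eqref{P}$_\mu$ with $\mu\ge\lambda$ is a supersolution, so $w_j\le w$.
\item Take $\psi\in C_0^\infty(\Omega)$ with $0\le\psi\le1$ and $\psi=1$ on $K$. Put $M=\|\Delta\psi\|_\infty+\|(-\Delta)^s\psi\|_\infty$ and $m=(\lambda/M)^{1/(1+\gamma)}$. If $j\ge1/m$, then $mM=\lambda m^{-\gamma}\le\lambda\theta_j(m\psi)$. So $m\psi$ is a subsolution, and $w_j\ge m$ on $K$.
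\end{itemize}
Next, testing \eqref{eq:iter} with $w_j$ gives
\[
\|w_j\|^2\le\lambda\int_\Omega w_j^{1-\gamma}+\int_\Omega w_{j-1}^pw_j
\le C_0\big(\lambda\|w_j\|^{1-\gamma}+\|w_{j-1}\|^p\|w_j\|\big),
\]
with $C_0$ independent of $\e$ and $\lambda$. If a solution $w$ as above exists, the first inequality gives $\|w_j\|\le\|w\|$. For the other case, fix $r>0$ with $C_0r^p\le r/2$ and put $\lambda_\star=r^{1+\gamma}/(2C_0)$. If $\lambda\le\lambda_\star$, the second inequality rules out $\|w_{j-1}\|\le r<\|w_j\|$, so $\|w_j\|\le r$ for all $j$.

In both cases $w_j$ increases, and converges weakly in $X$, to a function $u_\lambda$ satisfying i) and ii). For $\varphi\in C_0^\infty(\Omega)$, the lower bound on $\operatorname{supp}\varphi$ lets us pass to the limit in \eqref{eq:iter} by dominated convergence. So $u_\lambda$ is a solution.
\end{proof}

Set $\Lambda_\e=\sup\{\lambda>0:\text{\eqref{P}$_\lambda$ has a solution}\}$. By Proposition \ref{prop:min}, $\Lambda_\e\ge\lambda_\star$, and $u_\lambda$ exists and is nondecreasing in $\lambda$ for $0<\lambda<\Lambda_\e$.

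\medskip
\noindent\textbf{ii) Hardy inequality and stability.}

\begin{lemma}\label{lem:stab}
Every solution $w$ of \eqref{P}$_\lambda$ satisfies
\begin{equation}\label{eq:hardy}
\int_\Omega\big(\lambda w^{-1-\gamma}+w^{p-1}\big)\varphi^2\le\|\varphi\|^2\qquad(\varphi\in X).
\end{equation}
If $0<\lambda<\Lambda_\e$, then
\begin{equation}\label{eq:stab}
\int_\Omega f_\lambda'(u_\lambda)\varphi^2<\|\varphi\|^2\qquad(\varphi\in X\setminus\{0\}).
\end{equation}
\end{lemma}

\begin{proof}
For $z\in X_+$, $\nu>0$ and $\varphi\in C_0^\infty(\Omega)$ we have Picone's inequality
\begin{equation}\label{eq:picone}
\B\Big(z,\frac{\varphi^2}{z+\nu}\Big)\le\|\varphi\|^2 .
\end{equation}
Indeed, the local integrand equals $|\nabla\varphi|^2-|\nabla\varphi-\frac{\varphi}{z+\nu}\nabla z|^2$. For the nonlocal one, use $(a-b)(\xi^2/a-\zeta^2/b)\le(\xi-\zeta)^2$ for $a,b>0$. Taking $z=w$ and letting $\nu\to0$ gives \eqref{eq:hardy} for test functions, and Fatou's lemma extends it to $X$.

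Now fix $\mu\in(\lambda,\Lambda_\e)$ and take $z=u_\mu-u_\lambda\ge0$. By convexity,
\[
f_\mu(u_\mu)-f_\lambda(u_\lambda)\ge f_\lambda'(u_\lambda)z+(\mu-\lambda)u_\mu^{-\gamma},
\]
so \eqref{eq:picone} gives
\[
\int_\Omega f_\lambda'(u_\lambda)\frac{z}{z+\nu}\,\varphi^2+(\mu-\lambda)\int_\Omega\frac{u_\mu^{-\gamma}}{z+\nu}\,\varphi^2\le\|\varphi\|^2 .
\]
By \eqref{eq:hardy}, $f_\lambda'(u_\lambda)\varphi^2\in L^1(\Omega)$. Hence the second integral stays bounded as $\nu\to0$, which forces $z>0$ a.e.\ in $\Omega$. Letting $\nu\to0$ and using $z\le u_\mu$, we obtain
\[
\int_\Omega f_\lambda'(u_\lambda)\varphi^2+(\mu-\lambda)\int_\Omega u_\mu^{-1-\gamma}\varphi^2\le\|\varphi\|^2 .
\]
By \eqref{eq:hardy}, each term is a continuous quadratic form on $X$. So the inequality holds for all $\varphi\in X$, and \eqref{eq:stab} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:first}

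We first turn stability into a local lower bound for the energy.

\begin{lemma}\label{lem:loc}
Let $0<\lambda<\Lambda_\e$ and $u=u_\lambda$. There are $\kappa\in(0,1)$ and $r>0$ such that
\[
\int_\Omega G(u,v)\le\frac{1-\kappa}{2}\|v\|^2\qquad\text{for all $v\in X$ with $v\ge-u$ and $\|v\|\le r$.}
\]
\end{lemma}

\begin{proof}
Suppose not. By \eqref{eq:taylor} there are nonzero $v_k\to0$ in $X$ such that $\varphi_k=v_k/\|v_k\|$ satisfies
\[
1-\frac1k\le p\int_\Omega(u+|v_k|)^{p-1}\varphi_k^2-\lambda\gamma\int_\Omega(u+|v_k|)^{-1-\gamma}\varphi_k^2 .
\]
Along a subsequence, $v_k\to0$ a.e., and $\varphi_k\to\varphi$ a.e.\ and weakly in $X$. Then $\varphi_k^2\rightharpoonup\varphi^2$ in $L^{n/(n-2)}$, while $(u+|v_k|)^{p-1}\to u^{p-1}$ strongly in the dual space $L^{n/2}$. Applying Fatou's lemma to the last integral, we get $1\le\int_\Omega f'(u)\varphi^2$. Thus $\varphi\ne0$, and \eqref{eq:stab} gives $1<\|\varphi\|^2\le1$, a contradiction.
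\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
If \eqref{P}$_\lambda$ has a solution, then \eqref{eq:hardy} with one fixed $\varphi\ne0$ bounds $\min_{t>0}(\lambda t^{-1-\gamma}+t^{p-1})$ by a constant independent of $\e$ and $\lambda$. This minimum tends to infinity with $\lambda$, so $\Lambda_\e\le\Lambda^\star$ for some finite $\Lambda^\star$ independent of $\e$. Assertion b) holds by the definition of $\Lambda_\e$, and a) is already proved for $\lambda<\Lambda_\e$.

For $\lambda<\Lambda_\e$, take $\varphi=u_\lambda$ in \eqref{eq:weak} and in \eqref{eq:stab}, and eliminate $\int_\Omega u_\lambda^{2^*}$. This gives
\[
(p-1)\|u_\lambda\|^2\le(p+\gamma)\lambda\int_\Omega u_\lambda^{1-\gamma}\le C\|u_\lambda\|^{1-\gamma}.
\]
So, as $\lambda\uparrow\Lambda_\e$, the functions $u_\lambda$ increase and stay bounded in $X$. By dominated convergence in \eqref{eq:weak}, their limit solves \eqref{P}$_{\Lambda_\e}$. Proposition \ref{prop:min} then gives a minimal solution for $\lambda=\Lambda_\e$.

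Finally, let $\lambda<\Lambda_\e$ and $u=u_\lambda$. If $w\in X$ is close to $u$, then $v=|w|-u\ge-u$ is close to $0$. By \eqref{eq:lattice}, \eqref{eq:weak} and Lemma \ref{lem:loc},
\[
I(w)\ge I(u+v)=I(u)+\frac12\|v\|^2-\int_\Omega G(u,v)\ge I(u).\qedhere
\]
\end{proof}

\section{Existence of a second solution}\label{sec:second}

Let $0<\lambda<\Lambda_\e$ and $u=u_\lambda$, and define
\[
J(v)=\frac12\|v\|^2-\int_\Omega G(u,v_+),\qquad v\in X .
\]
The singular part of $g(u,t_+)$ vanishes at $t=0$ and is Lipschitz in $t$ with constant $\lambda u^{-1-\gamma}$. By \eqref{eq:hardy} and the Cauchy--Schwarz inequality, it defines a Lipschitz map from $X$ to its dual. The remaining part is bounded by $C(u^p+|t|^p)$. Hence $J\in C^1(X)$, with
\[
J'(v)\varphi=\B(v,\varphi)-\int_\Omega g(u,v_+)\varphi .
\]
If $J'(v)=0$, testing with $(-v)_+$ gives $v\ge0$, and then $u+v$ solves \eqref{P}$_\lambda$. So we need a nonzero critical point of $J$. By Lemma \ref{lem:loc} and \eqref{eq:lattice},
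\begin{equation}\label{eq:geom}
J(v)\ge\frac\kappa2\|v\|^2\qquad\text{for }\|v\|\le r .
\end{equation}

\begin{lemma}\label{lem:path}
Given $\lambda_0>0$, there is $\e_0\in(0,1]$ such that, for $0<\e\le\e_0$ and $\lambda_0\le\lambda<\Lambda_\e$, some continuous path $\eta:[0,2]\to X$ satisfies
\[
\eta(0)=0,\qquad J(\eta(2))<0,\qquad\max J\circ\eta<\tfrac1nS^{n/2}.
\]
If $n<6-4s$, one can take $\e_0=1$.
\end{lemma}

\begin{proof}
After a translation, $\Omega$ contains a closed ball $K$ centered at $0$. By Proposition \ref{prop:min}, $u\ge m:=c_K\lambda_0^{1/(1+\gamma)}$ on $K$. Also $f(m)\le f_{\Lambda^\star}(m)$, so the constants below do not depend on $\e$ or $\lambda$. The Aubin--Talenti function
\[
V(x)=V_\delta(x)=[n(n-2)]^{\frac{n-2}4}\Big(\frac{\delta}{\delta^2+|x|^2}\Big)^{\frac{n-2}2}
\]
satisfies $-\Delta V=V^p$ and $\int_{\R^n}V^{2^*}=S^{n/2}$; see \cite{Talenti}. Put $E=\{V>m\}$ and $W=(V-m)_+$. We have $V\ge c\,\delta^{-(n-2)/2}$ on $B_\delta$, and $V\le C\delta^{(n-2)/2}|x|^{2-n}$ everywhere. So for small $\delta$ we have $B_\delta\subset E\subset B_{C\sqrt\delta}\subset\frac12K$, and
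\begin{equation}\label{eq:V}
\int_EV^p\ge c\,\delta^{(n-2)/2},\qquad\int_EV\le C\delta^{n/2}.
\end{equation}
Testing the equation for $V$ with $W$ gives
\[
\|\nabla W\|_2^2=\int_EV^{2^*}-m\int_EV^p .
\]
On $E$ we have $2^*G(m,W)\ge V^{2^*}-m^{2^*}-2^*f(m)(V-m)\ge V^{2^*}-2^*f(m)V$. Hence
\[
2^*\int_EG(m,W)\ge\beta:=\int_EV^{2^*}-2^*f(m)\int_EV,\qquad\text{and}\qquad\beta<S^{n/2}.
\]
Put $\alpha=\|\nabla W\|_2^2+4\e[W]_s^2>0$. By \eqref{eq:V},
\begin{equation}\label{eq:gap}
\beta-\alpha\ge c\,m\,\delta^{(n-2)/2}-C\delta^{n/2}-4\e[W]_s^2 .
\end{equation}
Fix $\delta$ so that the first two terms have a positive sum. Then choose $\e_0$ so that $\alpha\le\beta$ for all $\e\le\e_0$.

Let $\eta(t)=W(\cdot/t)$ for $0<t\le2$, and $\eta(0)=0$. These functions are supported in $K$, and $\|\eta(t)\|^2\le\alpha t^{n-2}$, so $\eta$ is a continuous path in $X$. By \eqref{eq:mono} and scaling,
\[
J(\eta(t))\le\frac\alpha2\,t^{n-2}-t^n\int_EG(m,W)\le\beta\Big(\frac{t^{n-2}}2-\frac{t^n}{2^*}\Big).
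\]
The last expression has maximum $\beta/n<\frac1nS^{n/2}$, attained at $t=1$. It is negative at $t=2$, because $2^*\le6$.

Now suppose that $n<6-4s$, which means that $q_s:=\frac{2n}{n+2-2s}<\frac{4n}{3n-2}$. Choose $q$ with $\max\{q_s,\frac n{n-1}\}<q<\frac{4n}{3n-2}$; then $\nabla V_1\in L^q(\R^n)$. The Sobolev inequality $[W]_s\le C\|\nabla W\|_{q_s}$ and H\"older's inequality on $K$ give
\[
[W]_s^2\le C\|\nabla V_\delta\|_q^2=C'\delta^{2n/q-n}=o\big(\delta^{(n-2)/2}\big).
\]
So for small $\delta$ the right-hand side of \eqref{eq:gap} is positive for every $\e\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $\e$ and $\lambda$ be as in Lemma \ref{lem:path}; for b), take $\lambda_0=\lambda$. By \eqref{eq:geom} and the mountain pass theorem, there are $v_k\in X$ with
\[
J(v_k)\to\mathbf c\in\big(0,\tfrac1nS^{n/2}\big),\qquad J'(v_k)\to0 .
\]
For $t\ge0$ we have $|g(a,t)-t^p|\le f(a)+pa(a+t)^{p-1}\le C(f(a)+at^{p-1})$. Write
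\[
N_k=\int_\Omega(v_k)_+^{2^*},\qquad R_k=\int_\Omega\big(f(u)(v_k)_++u\,(v_k)_+^p\big)=\B(u,(v_k)_+)+\int_\Omega u\,(v_k)_+^p .
\]
Then
\begin{equation}\label{eq:PS}
J(v_k)=\tfrac12\|v_k\|^2-\tfrac1{2^*}N_k+O(R_k),\qquad J'(v_k)v_k=\|v_k\|^2-N_k+O(R_k).
\end{equation}
Fix $\sigma\in(2,2^*)$. Computing $\sigma J(v_k)-J'(v_k)v_k$ and using H\"older's inequality on $R_k$, we find
\[
\Big(\frac\sigma2-1\Big)\|v_k\|^2+\Big(1-\frac\sigma{2^*}\Big)N_k\le C\big(1+\|v_k\|+N_k^{p/2^*}\big).
\]
Since $p<2^*$, the sequence $v_k$ is bounded. Along a subsequence, $v_k\to v$ weakly in $X$, strongly in $L^p$ and a.e. Since $u^{-\gamma}$ is locally bounded, $g(u,(v_k)_+)\to g(u,v_+)$ in $L^1_{\rm loc}(\Omega)$. Hence $J'(v)=0$.

Suppose that $v=0$. Then $(v_k)_+\rightharpoonup0$ in $X$ and $(v_k)_+^p\rightharpoonup0$ in $L^{2^*/p}$, so $R_k\to0$. By \eqref{eq:PS}, both $\|v_k\|^2$ and $N_k$ tend to $n\mathbf c>0$. The Sobolev inequality gives $S(n\mathbf c)^{2/2^*}\le n\mathbf c$, that is, $\mathbf c\ge\frac1nS^{n/2}$. This is a contradiction. So $v\ne0$, and $u+v$ is a second solution.
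\end{proof}

\section{Uniqueness in a ball}\label{sec:unique}

In this section $\Omega$ is a ball centered at $0$. We use three known facts.
\begin{itemize}
\item[(A)] The symmetric decreasing rearrangement $w^*$ of $w\in X_+$ lies in $X_+$ and satisfies $\|w^*\|\le\|w\|$. Moreover $\int hw\le\int hw^*$ for every radially nonincreasing $h\ge0$. See \cite{AL,LL}.
\item[(B)] If $w\in X$, $k_0>0$ and $\|\nabla(w-k)_+\|_2^2\le A\int_\Omega(w-k)_+$ for all $k\ge k_0$, then $w\le k_0+C_1A$, with $C_1=C_1(n,\Omega)$. This is Stampacchia's truncation lemma \cite{Stampacchia}.
\item[(C)] There is $C=C(n,s,\Omega)$ such that, for all $v\in X$,
\[
\int_0^\infty\inf_{\varphi\in X}\big(\|v-\varphi\|_2^2+t^2\|\nabla\varphi\|_2^2\big)\frac{dt}{t^{1+2s}}\le C[v]_s^2 .
\]
This compares the interpolation norm with the Gagliardo seminorm on a convex set; see \cite[Section 4.2]{BS}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:3}]
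Let $\lambda<\lambda_\star$ and $u=u_\lambda$. Let $w$ be any solution of \eqref{P}$_\lambda$. Then $v=w-u\ge0$ and $J'(v)=0$. We show that $v=0$ if $\lambda$ is small.

\medskip
\textsc{Step 1.} \emph{The function $u$ is radially nonincreasing, and $\|u\|_\infty\le C\lambda^{1/(1+\gamma)}$ for small $\lambda$.}

If $w_{j-1}$ is radially nonincreasing, then by (A) the function $w_j^*$ also minimizes \eqref{eq:Ej}, so $w_j=w_j^*$. The first claim follows by induction.

Put $k_0=\lambda^{1/(1+\gamma)}$, so that $\lambda k_0^{-\gamma}=k_0$. Test \eqref{eq:iter} with $(w_j-k)_+$, where $k\ge k_0$, and discard the nonlocal term, which is nonnegative. By (B),
\[
\|w_j\|_\infty\le k_0+C_1\big(k_0+\|w_{j-1}\|_\infty^p\big).
\]
For small $k_0$, induction gives $\|w_j\|_\infty\le(2+C_1)k_0$ for all $j$.

\medskip
\textsc{Step 2.} \emph{We have}
\begin{equation}\label{eq:poho}
(1-s)\,\e\,[v]_s^2\le\frac{n-2}2\int_\Omega\big(2^*G(u,v)-v\,g(u,v)\big).
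\end{equation}

For $\tau>1$ put $v_\tau=v(\tau\,\cdot)\in X_+$ and $\varphi_\tau=v_\tau-v$. As $\tau\to1$, we have $\varphi_\tau\to0$ in $X$ and $\|\varphi_\tau\|_2=O(\tau-1)$. By $J'(v)=0$ and \eqref{eq:taylor},
\[
J(v_\tau)-J(v)=\frac12\|\varphi_\tau\|^2-\int_\Omega G(w,\varphi_\tau)\ge\frac12\|\varphi_\tau\|^2-\frac12\int_\Omega h_\tau\varphi_\tau^2,
\]
where $h_\tau=p(w+|\varphi_\tau|)^{p-1}$. Since $h_\tau$ converges in $L^{n/2}$, there is $M$ with $\|(h_\tau-M)_+\|_{n/2}\le S$ for $\tau$ near $1$. The H\"older and Sobolev inequalities then give
\[
J(v_\tau)-J(v)\ge-\frac M2\|\varphi_\tau\|_2^2\ge-C(\tau-1)^2 .
\]
On the other hand, $u(x/\tau)\ge u(x)$ by Step 1. So \eqref{eq:mono} and a change of variables give
\[
J(v_\tau)\le\Psi(\tau):=\frac{\tau^{2-n}}2\|\nabla v\|_2^2+\frac{\e\,\tau^{2s-n}}2[v]_s^2-\tau^{-n}\int_\Omega G(u,v).
\]
Since $\Psi(1)=J(v)$, it follows that $\Psi'(1)\ge0$. Together with $\|v\|^2=\int_\Omega v\,g(u,v)$, this is \eqref{eq:poho}.

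\medskip
\textsc{Step 3.} \emph{Conclusion.}

For $t\ge0$, the $t$-derivative of $2^*G(a,t)-t\,g(a,t)$ is $p\,g(a,t)-tf'(a+t)$. The singular term contributes a nonpositive amount to it, because $a^{-\gamma}-(a+t)^{-\gamma}\ge\gamma t(a+t)^{-1-\gamma}$. The power term contributes
\[
pa\big((a+t)^{p-1}-a^{p-1}\big)\le
\begin{cases}
Ca^{p-1}t&\text{if }p\le2,\\
Ca(a+t)^{p-2}t&\text{if }p>2.
\end{cases}
\]
The hypothesis $n\ge6-4s$ says exactly that $p-2\le(p-1)s$. Put $\omega=1+w^{p-1}$ and $\vartheta=\min\{1,p-1\}$. Integrating in $t$ and using \eqref{eq:poho}, we get
\begin{equation}\label{eq:last}
(1-s)\,\e\,[v]_s^2\le C\|u\|_\infty^{\vartheta}\int_\Omega\omega^sv^2 .
\end{equation}
By \eqref{eq:hardy} and Poincar\'e's inequality, $\int_\Omega\omega\varphi^2\le C\|\nabla\varphi\|_2^2$ for all $\varphi\in X$, with $C$ independent of $w$ and $\lambda$. Hence, for all $\varphi\in X$ and $t>0$,
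\[
\int_\Omega\frac{t^2\omega}{1+t^2\omega}\,v^2\le\int_\Omega\big((v-\varphi)^2+t^2\omega\varphi^2\big)\le C\big(\|v-\varphi\|_2^2+t^2\|\nabla\varphi\|_2^2\big).
\]
Take the infimum over $\varphi$ and integrate against $t^{-1-2s}\,dt$. The left-hand side becomes a positive multiple of $\int_\Omega\omega^sv^2$, so (C) gives $\int_\Omega\omega^sv^2\le C[v]_s^2$. By \eqref{eq:last} and Step 1,
\[
(1-s)\,\e\,[v]_s^2\le C\lambda^{\vartheta/(1+\gamma)}[v]_s^2,
\]
with $C$ independent of $w$ and $\lambda$. For small $\lambda$ this forces $v=0$.
\end{proof}

\end{document}
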